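\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BR}{\bar{\mathbb{R}}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of maximality and of the Br\o ndsted-Rockafellar
  property for strongly representable monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Marques Alves and Svaiter proved that if a proper lower
  semicontinuous convex function on $X\times X^*$ and its conjugate
  both majorize the duality product, then the function represents a
  maximal monotone operator with the strict Br\o ndsted-Rockafellar
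  property. We give a short proof of their full theorem, in an
  arbitrary real Banach space and with the same constants. It rests on
  one distance estimate, obtained from Fenchel duality and Ekeland's
  variational principle.
  \\
  \\
  2020 Mathematics Subject Classification: 47H05, 49J52, 47N10.
  \\
  \\
  Key words: Maximal monotone operator, Fitzpatrick function,
  Br\o ndsted-Rockafellar property, Ekeland's variational principle.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space with dual $X^*$, regarded as a
subspace of its bidual $X^{**}$. All duality products are written
$\inner{\cdot}{\cdot}$. We identify an operator $T:X\tos X^*$ with its
graph in $X\times X^*$. It is \emph{monotone} when
$\inner{x-y}{x^*-y^*}\geq 0$ for any two of its points $(x,x^*)$ and
$(y,y^*)$, and \emph{maximal monotone} when, in addition, no monotone
operator properly contains it. For $\varepsilon\geq0$, the notation
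$x^*\in T^\varepsilon(x)$ means
\[
  \inner{x-y}{x^*-y^*}\geq-\varepsilon,\qquad\forall (y,y^*)\in T.
\]

Fitzpatrick~\cite{Fitz} showed that a maximal monotone $T$ can be
recovered from the convex function
\begin{equation}\label{eq:fitz}
  \varphi_T(x,x^*)=\sup_{(y,y^*)\in T}
  \inner{x}{y^*}+\inner{y}{x^*}-\inner{y}{y^*},
\end{equation}
which lies above the duality product and touches it exactly on $T$.
For the converse direction, consider a proper, convex and lower
semicontinuous function $h$ on $X\times X^*$ such that
\begin{equation}\label{eq:hyp}
  \begin{array}{lcll}
    h(x,x^*)&\geq&\inner{x}{x^*},&\quad\forall (x,x^*)\in X\times X^*,\\
    h^*(x^*,x^{**})&\geq&\inner{x^*}{x^{**}},&\quad
    \forall (x^*,x^{**})\in X^*\times X^{**},
  \end{array}
\end{equation}
and let
\begin{equation}\label{eq:T}
  T=\{(x,x^*)\in X\times X^*\;|\;h(x,x^*)=\inner{x}{x^*}\}.
\end{equation}
Such operators are called \emph{strongly representable}~\cite{VZ}.
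Burachik and Svaiter~\cite{BS} proved that $T$ is maximal monotone when
$X$ is reflexive. Marques Alves and Svaiter~\cite[Theorem 4.2]{MAS}
removed reflexivity. They also showed that points of $T^\varepsilon$
can be approximated by points of $T$, as in the theorem of Br\o ndsted
and Rockafellar on $\varepsilon$-subgradients~\cite{BR}. Their result
is Theorem~\ref{th:main} below, and our aim is to simplify its proof.

The shortest earlier arguments we know are those of Voisei and
Z\u{a}linescu~\cite[Theorems 4 and 8]{VZ} and of
Simons~\cite[Section 4]{SimD}, \cite[Section 4]{SimQ}. Like the
original one, they use Fenchel duality to find points at which $h$ is
close to the duality product, and then move these points into $T$. We
keep this outline, and simplify it in three places.
\begin{enumerate}
\item The earlier proofs reach $T$ by constructing a Cauchy sequence
  with a schedule of tolerances, and need a separate estimate for its
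  steps. We apply Ekeland's principle to the square root of the gap
  between $h$ and the duality product. Convexity at one midpoint shows
  that the resulting point is in $T$.
\item The earlier proofs need a bound on approximate minimizers: see
  \cite[Theorem 3.1]{MAS}, the coercivity argument in
  \cite[Theorem 8]{VZ}, and \cite[Lemma 4.2]{SimQ}. We need no such
  bound.
\item The Br\o ndsted-Rockafellar property has required its own
  argument. In~\cite{MAS} the approximation theorem is applied a
  second time, to $\varphi_T$. In~\cite{SimD} the property is part of
  a later study of negative alignment, while the distance estimate
  of~\cite{VZ} has a larger constant. We work in a weighted maximum
  norm on $X\times X^*$. In this norm a single estimate,
  Theorem~\ref{th:dist}, gives the property with the exact constants,
  and its case $\varepsilon=0$ gives maximality.
\end{enumerate}
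We use no result about monotone operators, and neither
subdifferentials nor biconjugates.

Ekeland's principle is a standard tool for error bounds,
see~\cite[Section 7.1]{Ioffe}. In the introduction of~\cite{SimD},
Simons suggested that the Cauchy sequence argument might be related to
it, and the proof of Lemma~\ref{lm:ekeland} bears this out. Norms on
$X\times X^*$ other than the Euclidean one, including weighted maximum
norms, are already allowed in his theory of SSD spaces~\cite{SimS}.

Section~\ref{sec:basic} states the two classical theorems we use and
fixes the notation. The distance estimate is proved in
Section~\ref{sec:prel}, and the theorem is deduced from it in
Section~\ref{sec:main}.

\section{Basic Results and Notation}\label{sec:basic}

Let $E$ be a real Banach space and $\BR=[-\infty,\infty]$. A function
$f:E\to\BR$ is \emph{proper} if it never takes the value $-\infty$ and
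is finite somewhere. Its \emph{conjugate} is
$f^*(p)=\sup_{u\in E}\inner{u}{p}-f(u)$, for $p\in E^*$. For example,
the conjugate of $\norm{\cdot}^2$ is $\frac14\norm{\cdot}^2$.

\begin{theorem}[Fenchel duality \cite{Rock}]\label{th:fenchel}
  If $f:E\to\BR$ is proper and convex, and $k:E\to\R$ is convex and
  continuous, then
  \[
    \inf_{u\in E}\{f(u)+k(u)\}=\sup_{p\in E^*}\{-f^*(p)-k^*(-p)\}.
  \]
\end{theorem}

\begin{theorem}[Ekeland \mbox{\cite[Theorem 1.1]{Ek}}]\label{th:ekeland}
  Let $F:E\to[0,\infty]$ be lower semicontinuous, $\delta,\mu>0$ and
  $F(w)\leq\delta$. Then there is $t\in E$ with $F(t)\leq\delta$,
  $\norm{t-w}\leq\mu$ and
  \[
    F(t)\leq F(v)+\frac{\delta}{\mu}\norm{v-t},\qquad\forall v\in E.
  \]
\end{theorem}

Put $Z=X\times X^*$, so that $Z^*=X^*\times X^{**}$. For
$z=(x,x^*)\in Z$ and $p=(y^*,y^{**})\in Z^*$, write
\[
  \pi(z)=\inner{x}{x^*},\qquad \pi(p)=\inner{y^*}{y^{**}},\qquad
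  \hat z=(x^*,x)\in Z^*.
\]
Then $\inner{z}{\hat z}=2\pi(z)$ and, for $u\in Z$,
\begin{equation}\label{eq:expand}
  \pi(z+u)=\pi(z)+\inner{u}{\hat z}+\pi(u),\qquad
  \pi(\hat z+p)=\pi(z)+\inner{z}{p}+\pi(p).
\end{equation}
Given $\alpha>0$, we use on $Z$ and $Z^*$ the following norm and its
dual:
\begin{equation}\label{eq:norm}
  \norm{z}=\max\{\alpha^{-1}\norm{x},\,\alpha\norm{x^*}\},\qquad
  \norm{p}=\alpha\norm{y^*}+\alpha^{-1}\norm{y^{**}}.
\end{equation}
The topology of $Z$ and the conjugate of a function on $Z$ do not
depend on $\alpha$. From \eqref{eq:norm} and $ab\leq\frac14(a+b)^2$ we
get
\begin{equation}\label{eq:bounds}
  |\pi(z)|\leq\norm{z}^2,\qquad
  |\inner{u}{\hat z}|\leq2\norm{u}\norm{z},\qquad
  |\pi(p)|\leq\tfrac14\norm{p}^2.
\end{equation}

\section{Preliminary Results}\label{sec:prel}

In this section $\alpha>0$ is arbitrary, $h:Z\to\BR$ is proper, convex,
lower semicontinuous and satisfies \eqref{eq:hyp}, and $T$ is given by
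\eqref{eq:T}. The \emph{gap}
\[
  g=h-\pi:Z\to[0,\infty]
\]
is lower semicontinuous, so its zero set $T$ is closed. For $z\in Z$
we use the translate of $h$ introduced in~\cite{MAS}:
\begin{equation}\label{eq:hz}
  h_z(u)=h(z+u)-\inner{u}{\hat z}-\pi(z)=g(z+u)+\pi(u).
\end{equation}
The first expression shows that $h_z$ is proper and convex. Together
with \eqref{eq:hyp} and \eqref{eq:expand}, it also gives
\begin{equation}\label{eq:hzstar}
  (h_z)^*(p)=h^*(\hat z+p)-\inner{z}{p}-\pi(z)\geq\pi(p),
  \qquad\forall p\in Z^*.
\end{equation}

Our first lemma is the duality step of \cite{MAS} and
\cite[Proposition 2]{VZ}, written in the norm \eqref{eq:norm}.

\begin{lemma}\label{lm:fenchel}
  For every $z\in Z$, $\;\inf_{u\in Z}\{h_z(u)+\norm{u}^2\}\leq0$.
\end{lemma}
\begin{proof}
  By Theorem~\ref{th:fenchel}, \eqref{eq:hzstar} and
  \eqref{eq:bounds}, the infimum equals
  \[
    \sup_{p\in Z^*}\{-(h_z)^*(p)-\tfrac14\norm{p}^2\}
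    \leq\sup_{p\in Z^*}\{-\pi(p)-\tfrac14\norm{p}^2\}\leq0.\qedhere
  \]
\end{proof}

The next statement corresponds to \cite[Theorem 4]{VZ}, but the proof
is different.

\begin{lemma}\label{lm:ekeland}
  If $\delta>0$ and $g(w)\leq\delta^2$, then there is $t\in T$ with
  $\norm{t-w}\leq2\delta$.
\end{lemma}
\begin{proof}
  Theorem~\ref{th:ekeland}, with $F=\sqrt g$ and $\mu=2\delta$, gives
  $t\in Z$ such that $g(t)<\infty$, $\norm{t-w}\leq2\delta$ and
  \[
    \sqrt{g(t)}\leq\sqrt{g(t+u/2)}+\tfrac12\norm{u/2},
    \qquad\forall u\in Z.
  \]
  Square this, using $(a+\frac12b)^2\leq\frac54(a^2+b^2)$. Then use
  \eqref{eq:hz} with \eqref{eq:bounds}, and finally the convexity of
  $h_t$ with $h_t(0)=g(t)$:
  \begin{align*}
    \tfrac45\,g(t)\leq g(t+u/2)+\tfrac14\norm{u}^2
    &\leq h_t(u/2)+\tfrac12\norm{u}^2\\
    &\leq\tfrac12\,g(t)+\tfrac12\big(h_t(u)+\norm{u}^2\big).
  \end{align*}
  Taking the infimum over $u$, we get $\frac45g(t)\leq\frac12g(t)$
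  from Lemma~\ref{lm:fenchel}. Hence $g(t)=0$.
\end{proof}

Combining the two lemmas gives the distance estimate. Inequality
\eqref{eq:quasi} below plays the role of Simons's
quasidensity~\cite{SimD,SimQ}.

\begin{theorem}\label{th:dist}
  Let $z\in Z$ and $\varepsilon\geq0$. If $\pi(t-z)\geq-\varepsilon$
  for all $t\in T$, then
  \[
    \dist(z,T)=\inf_{t\in T}\norm{t-z}\leq\sqrt\varepsilon.
  \]
\end{theorem}
\begin{proof}
  Let $\delta>0$. By Lemma~\ref{lm:fenchel} and \eqref{eq:hz}, there is
  $u\in Z$ with
  \[
    g(z+u)+\big(\pi(u)+\norm{u}^2\big)\leq\delta^2.
  \]
  Both summands are nonnegative, so each is at most $\delta^2$. By
  Lemma~\ref{lm:ekeland}, there is $v\in Z$ with $z+v\in T$ and
  $\rho:=\norm{u-v}\leq2\delta$. Expanding $\pi$ at $v$ by
  \eqref{eq:expand}, and using \eqref{eq:bounds} and the triangle
  inequality, we obtain
  \begin{equation}\label{eq:quasi}
  \begin{aligned}
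    \delta^2\geq\pi(u)+\norm{u}^2
    &\geq\big(\pi(v)-2\rho\norm{v}-\rho^2\big)+(\norm{v}-\rho)^2\\
    &\geq\pi(v)+\norm{v}^2-8\delta\norm{v}.
  \end{aligned}
  \end{equation}
  Since $\pi(v)\geq-\varepsilon$, this yields
  $(\norm{v}-4\delta)^2\leq\varepsilon+17\delta^2$. Thus
  \[
    \dist(z,T)\leq\norm{v}\leq4\delta+\sqrt{\varepsilon+17\delta^2},
  \]
  and it remains to let $\delta\to0$.
\end{proof}

\section{Main Result}\label{sec:main}

We can now prove the theorem of Marques Alves and Svaiter.

\begin{theorem}[\mbox{\cite[Theorem 4.2]{MAS}}]\label{th:main}
  Let $X$ be a real Banach space, let $h:X\times X^*\to\BR$ be a
  proper, convex and lower semicontinuous function satisfying
  \eqref{eq:hyp}, and let $T$ be given by \eqref{eq:T}. The following
  statements hold.
  \begin{enumerate}
  \item $T=\{(x,x^*)\in X\times X^*\;|\;h^*(x^*,x)=\inner{x}{x^*}\}$.
  \item The operator $T$ is maximal monotone.
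  \item Both inequalities in \eqref{eq:hyp} hold with $\varphi_T$ in
    place of $h$.
  \item \emph{(Strict Br\o ndsted-Rockafellar property.)} Whenever
    $\eta>\varepsilon\geq0$, $x^*\in T^\varepsilon(x)$ and
    $\lambda>0$, some $(\bar x_\lambda,\bar x^*_\lambda)\in T$
    satisfies
    \[
      \norm{x-\bar x_\lambda}<\lambda,\qquad
      \norm{x^*-\bar x^*_\lambda}<\frac{\eta}{\lambda}.
    \]
  \end{enumerate}
\end{theorem}
\begin{proof}
  We claim that, for $z\in Z$, the following are equivalent:
  \[
    \text{(a) } z\in T;\qquad
    \text{(b) } h_z\geq0\text{ on }Z;\qquad
    \text{(c) } \pi(t-z)\geq0\text{ for all }t\in T.
  \]
  The step from (a) to (b) is the usual tangency argument (compare
  \cite[Lemma 3.2]{SimD}). If $z\in T$, then $h_z(0)=0$, so for
  $u\in Z$ and $0<s<1$,
  \[
    s\,h_z(u)\geq h_z(su)\geq\pi(su)=s^2\pi(u).
  \]
  Dividing by $s$ and letting $s\to0$ gives (b). Next, (b) implies (c)
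  because $h_z(t-z)=\pi(t-z)$ for $t\in T$. Finally, (c) implies (a) by
  Theorem~\ref{th:dist} with $\varepsilon=0$, since $T$ is closed.

  Taking $p=0$ in \eqref{eq:hzstar} gives
  $-\inf h_z=h^*(\hat z)-\pi(z)\geq0$. So (b) holds exactly when
  $h^*(\hat z)=\pi(z)$, and item 1 is the equivalence of (a) and (b).
  Item 2 is the equivalence of (a) and (c).

  For item 3, rewrite \eqref{eq:fitz} as
  \begin{equation}\label{eq:fitzgap}
    \varphi_T(z)-\pi(z)=\sup_{t\in T}\{-\pi(z-t)\}.
  \end{equation}
  This supremum is nonnegative: if $z\in T$ take $t=z$, and otherwise
  use that (c) fails. It is at most $g(z)$, because (b) at $t\in T$
  gives $0\leq h_t(z-t)=g(z)+\pi(z-t)$. Hence
  $\pi\leq\varphi_T\leq h$ on $Z$, and therefore
  $\varphi_T^*\geq h^*\geq\pi$ on $Z^*$.

  For item 4, take $z=(x,x^*)$ and $\alpha=\lambda/\sqrt\eta$.
  Theorem~\ref{th:dist} gives $t=(\bar x_\lambda,\bar x^*_\lambda)\in T$
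  with $\norm{z-t}<\sqrt\eta$. By \eqref{eq:norm}, this means
  \[
    \norm{x-\bar x_\lambda}<\alpha\sqrt\eta=\lambda,\qquad
    \norm{x^*-\bar x^*_\lambda}<\frac{\sqrt\eta}{\alpha}
    =\frac{\eta}{\lambda}.\qedhere
  \]
\end{proof}

The quantitative content of the theorem can be put in one line.

\begin{corollary}
  Under the assumptions of Theorem~\ref{th:main}, and for each of the
  norms \eqref{eq:norm},
  \[
    \dist(z,T)^2\leq\varphi_T(z)-\pi(z)\leq h(z)-\pi(z),
    \qquad\forall z\in Z.
  \]
\end{corollary}
\begin{proof}
  We have shown that $\pi\leq\varphi_T\leq h$. If $\varphi_T(z)$ is
  finite, then by \eqref{eq:fitzgap} Theorem~\ref{th:dist} applies with
  $\varepsilon=\varphi_T(z)-\pi(z)$.
\end{proof}

Since the maximum of two numbers is at least their mean, the first
inequality implies the corresponding bound, with constant $\frac12$,
for the weighted Euclidean distance. Yang~\cite{Yang} recently derived
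that bound from quasidensity.

\end{document}
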